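\documentclass[secnumarabic,amssymb,amsmath,nobibnotes,aps,prd,nofootinbib,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}
\title{Black Hole Area Spectra Allowed by Landauer's Principle for an Arbitrary Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which black hole area spectra allow one bit to be erased at the Landauer cost, for an arbitrary
entropy function \(S(A)\). No form is assumed for the levels or their degeneracies, beyond the bound that the
number of states up to area \(A\) is at most a constant times \(e^{S(A)}\). We obtain the minimal erasure cost of
every spectrum in closed form. Saturation of Landauer's bound on average forces the number of states, divided by
\(e^{S}\), to become periodic in \(S\) with period \(\ln2\), and every such periodic profile occurs. Entropy gaps are
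then asymptotically at most \(\ln 2\). The one-bit spacing and a degeneracy proportional to \(2^n\) follow
asymptotically once each level holds a fixed fraction, larger than \(1-1/\sqrt2\), of the states up to it.
Saturation without fluctuations is possible exactly for unions of Bekenstein--Mukhanov ladders. Fluctuations of
order \(e^{-S}\) already permit a smooth spectrum, and we find the sharp threshold. For Barrow entropy, the
previously proposed spectrum cannot saturate the bound with any degeneracies. For the modified R\'enyi entropy,
the reported pole is absent, whereas the maximal area is intrinsic. For the modified Kaniadakis entropy, the
one-bit spectrum is solved for all \(\kappa\), and its relative spacing tends to \(2^\kappa-1\).
\end{abstract}

\maketitle

\section{Introduction}

The proposal that a black hole has discrete area levels goes back to Bekenstein, who based it on the adiabatic
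invariance of the horizon area~\cite{beken}. In the model of Bekenstein and Mukhanov~\cite{mukha,bekmuk}, the levels are
\begin{equation}
\label{area1}
A_n=\gamma\,\ell_P^2\,n\,,\qquad n=1,2,3,\ldots\,,
\end{equation}
with \(\ell_P\) the Planck length. The \(n\)th level is given \(k^n\) states, and the Bekenstein--Hawking entropy
\(A/4\ell_P^2\) then requires \(\gamma=4\ln k\). Quasinormal modes have been used to argue for
\(\gamma=4\ln3\)~\cite{hod} and for \(\gamma=8\pi\)~\cite{maggiore}. We use natural units with \(k_B=1\).

Landauer's principle~\cite{landauer} offers another way to fix the spacing. Kim, Lee and Lee~\cite{kll} built a mass
spectrum by treating the black hole as an optimal eraser of single bits. Following Ref.~\cite{cl}, Bagchi, Ghosh and
Sen~\cite{bgs} observed that Landauer's bound is saturated for \(\gamma=4\ln2\). Ananias Neto and Thibes~\cite{ant}
extended this argument to the Barrow, modified R\'enyi and modified Kaniadakis entropies. They postulated
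\begin{equation}
\label{landv}
\Delta S=\ln2
\end{equation}
between neighboring levels and allowed \(\gamma\) to depend on \(n\). In the R\'enyi case they found a pole for one
sign of the parameter and a maximal area for the other, and they left the origin of both features open. The
Kaniadakis case was treated to second order in the deformation. Sadeghi and Sheykhi~\cite{ss} applied the same
construction to further entropies, together with a test based on the Hawking temperature.

All these works take for granted that one erased bit corresponds to one step in the spectrum. In this work, we
drop that postulate and Eq.~(\ref{area1}), and we allow any increasing entropy function. We describe erasure as a
quantum process and ask what the spectrum must be if the process costs \(\ln2\). If this holds on average, we show
that the density of states becomes periodic in the entropy, up to the factor \(e^S\), with period \(\ln 2\) and an
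arbitrary profile. Thus, Eq.~(\ref{landv}) gives the largest spacing that the principle permits. We prove that this
spacing is forced when the levels are sufficiently degenerate, with an optimal constant. We also classify the
spectra for which the cost does not fluctuate, and we determine how large the fluctuations must be for a smooth
spectrum to be possible. These results settle the questions left open in Ref.~\cite{ant} and correct the spectra
given there.

Several ingredients are known. Equal spacing of the entropy, rather than of the area, was advocated in
Ref.~\cite{kps} and used to construct nonuniform area spectra in Ref.~\cite{cgs}. Bekenstein and Gour~\cite{bg}
obtained the degeneracy \(2^n\) from an algebra of two creation operators. The description of erasure by subunital
maps and its analysis by majorization come from quantum thermodynamics~\cite{faist,rw,mmo}. Our contribution is the
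derivation of the allowed spectra from the erasure cost, with its sharp constants.

The plan is the following. Section~2 defines erasure and computes its minimal cost. Sections~3 and 4 treat
saturation on average and saturation with small or vanishing fluctuations. Section~5 translates the results into
statements about the area. The Barrow, modified R\'enyi and modified Kaniadakis entropies are considered in
Secs.~6, 7 and 8, and we conclude in Sec.~9.

\section{Landauer principle}

Resetting a bit in contact with a reservoir at temperature \(T\) delivers a heat \(Q\geq T\ln2\) to it. For a
Schwarzschild black hole with \(dM=T\,dS\), the ratio \(Q/T\) for a finite transition is \(\int dM/T=\Delta S\). We
therefore measure the cost of erasure by \(\Delta S\), as in Ref.~\cite{ant}. Here \(T\) is the temperature conjugate
to the chosen entropy. The comparison with the Hawking temperature made in Ref.~\cite{ss} is a separate question.

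Let \(S(A)\) be a continuous, strictly increasing function from an interval \([A_{\min},A_{\max})\) onto
\([0,\infty)\), where \(A_{\max}\) may be infinite. Let \(|j\rangle\), \(j=1,2,\ldots\), be an orthonormal basis of area
eigenstates, and let \(s_1\leq s_2\leq\cdots\) be the corresponding values of \(S\). Degenerate values are repeated.
We write \(g(s)\) for the number of states with \(s_j=s\), and \(N(s)\) for the number with \(s_j\leq s\). Our only
assumption on the spectrum is that \(S\) bounds the number of states,
\begin{equation}
\label{bound}
N(s)\leq C e^{s}\,,
\end{equation}
for some constant \(C\). In particular, \(s_j\geq\ln(j/C)\).

The memory is a degenerate two-level system, with states \(|b\rangle\), \(b=0,1\), which starts maximally mixed and ends
in a fixed pure state. An erasure is then a quantum channel \(\Phi\) from the memory and the black hole to the black
hole alone. We require it to be subunital, \(\Phi(\openone)\leq\openone\), which is the standard way to exclude a hidden
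entropy sink~\cite{faist}. Any isometry, or mixture of isometries, has this property. The transition probabilities
\begin{equation}
P_{jk}=\langle k|\,\Phi\!\left(\tfrac12\openone\otimes|j\rangle\langle j|\right)|k\rangle
\end{equation}
then satisfy
\begin{equation}
\label{stoch}
\sum_k P_{jk}=1\,,\qquad \sum_j P_{jk}\leq\frac12\,.
\end{equation}
Conversely, every nonnegative matrix obeying Eq.~(\ref{stoch}) comes from a subunital channel, namely the one that
measures \(j\) and prepares \(|k\rangle\) with probability \(P_{jk}\). The mean cost for the initial state \(j\) is
\begin{equation}
\sigma_j=\sum_k P_{jk}\,(s_k-s_j)\,.
\end{equation}

To bound this cost, let \(\mu_m=(s_1+\cdots+s_m)/m\), and start from the uniform mixture of the first \(m\) states. By
Eq.~(\ref{stoch}), no final state has probability above \(1/2m\). The mean final entropy is therefore at least
\(\mu_{2m}\), that is,
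\begin{equation}
\label{key}
\mu_{2m}-\mu_m\leq\frac1m\sum_{j=1}^m\sigma_j\,.
\end{equation}
Hence every erasure has \(\sup_j\sigma_j\geq\sigma_*\), where
\begin{equation}
\label{sstar}
\sigma_*=\sup_{m\geq1}\,(\mu_{2m}-\mu_m)\,.
\end{equation}

We now show that this value is attained when it is finite. We use the following fact about weak
majorization~\cite{moa}. If two vectors \(u,v\) have nondecreasing entries and every initial partial sum of \(u\) is at
least that of \(v\), then \(u\geq Dv\) componentwise for some doubly stochastic matrix \(D\). Take
\(v=(s_1,\ldots,s_{2m})\), and let \(u\) list each of the numbers \(s_1+\sigma_*,\ldots,s_m+\sigma_*\) twice. The partial
sums of even length are ordered correctly by Eq.~(\ref{sstar}). A partial sum of odd length equals the average of its
two neighbors for \(u\), and is at most that average for \(v\), so these are ordered correctly too. The matrix
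\(P^{(m)}_{jk}=(D_{2j-1,k}+D_{2j,k})/2\) then obeys Eq.~(\ref{stoch}) for the states \(j\leq m\), and
\(\sum_kP^{(m)}_{jk}s_k\leq s_j+\sigma_*\).

Let \(m\to\infty\) along a subsequence on which every entry converges. Row \(j\) gives weight at most
\((s_j+\sigma_*)/L\) to the states with \(s_k>L\), and only finitely many states have \(s_k\leq L\). The limiting rows are
therefore normalized, and Fatou's lemma preserves the inequalities. This gives an erasure with
\(\sigma_j\leq\sigma_*\) for all \(j\).

Finally, Eq.~(\ref{bound}) gives \(\mu_m\geq\ln(m/C)-1\), while Eq.~(\ref{sstar}) gives
\(\mu_{2^n}\leq\mu_1+n\sigma_*\). Letting \(n\to\infty\), we find
\begin{equation}
\label{mincost}
\min_\Phi\,\sup_j\sigma_j=\sigma_*\geq\ln2\,.
\end{equation}
Thus, Landauer's bound follows from the entropy bound. \emph{A spectrum admits an erasure with mean cost at most
\(\ln2\) for every initial state if and only if \(\mu_{2m}-\mu_m\leq\ln2\) for all \(m\).}

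\section{Average saturation}

Since small corrections to the cost are to be expected, we use a weaker notion of saturation. We call an erasure
\emph{saturating} if
\begin{equation}
\label{sat}
\sum_{j\geq1}\frac{\eta_j}{j}<\infty\,,\qquad \eta_j=\max(\sigma_j-\ln2,\,0)\,.
\end{equation}
Because \(s_j\geq\ln(j/C)\), this allows any excess of order \(s_j^{-2}\). That is the order of the finite-size term
in the bound of Reeb and Wolf~\cite{rw} for a reservoir of dimension \(e^{s_j}\). A spectrum is called saturating if
it obeys Eq.~(\ref{bound}) and admits such an erasure.

To find the structure of these spectra, define for \(t>0\)
\begin{equation}
F(t)=\int_0^t s_{\lceil u\rceil}\,du\,,\qquad H(t)=\int_0^t\eta_{\lceil u\rceil}\,du\,.
\end{equation}
The function \(F\) is convex, and \(F(m)=m\mu_m\). For integer \(t\), Eq.~(\ref{key}) gives
\begin{equation}
\label{Fineq}
\tfrac12F(2t)\leq F(t)+t\ln2+H(t)\,.
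\end{equation}
The left side is convex, the right side is linear between consecutive integers, and both vanish at \(t=0\).
Therefore, Eq.~(\ref{Fineq}) holds for all \(t>0\). The rescaled convex functions
\(F_n(t)=2^{-n}F(2^nt)-nt\ln2\) then satisfy
\begin{equation}
F_{n+1}(t)\leq F_n(t)+2^{-n}H(2^nt)\,,\qquad F_n(t)\geq t\ln(t/C)-t\,,
\end{equation}
where the second inequality follows from \(s_{\lceil u\rceil}\geq\ln(u/C)\). The term \(\eta_j\) contributes to
\(H(2^nt)\) only if \(2^nt>j-1\), so that
\begin{equation}
\sum_{n\geq0}2^{-n}H(2^nt)\leq2\eta_1+2t\sum_{j\geq2}\frac{\eta_j}{j-1}<\infty\,.
\end{equation}
A sequence that is bounded below and has summable upward increments converges. Hence \(F_n\) converges pointwise to
a finite convex function \(F_\infty\).

The identity \(F_{n+1}(t)=F_n(2t)/2-t\ln2\) shows that \(F_\infty(2t)=2F_\infty(t)+2t\ln2\). The left derivative
\(q\) of \(F_\infty\) is thus nondecreasing and obeys
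\begin{equation}
\label{qscale}
q(2t)=q(t)+\ln2\,.
\end{equation}
When convex functions converge pointwise on an open interval, their one-sided derivatives converge wherever the
limit is differentiable~\cite{rock}. At every continuity point of \(q\), we therefore have
\begin{equation}
\label{qconv}
s_{\lceil2^nt\rceil}-n\ln2\longrightarrow q(t)\,.
\end{equation}
The left side is at most \(x\) exactly when \(t\leq2^{-n}N(x+n\ln2)\). We may then invert these monotone functions.
With \(\Psi(x)=\sup\{t:q(t)\leq x\}\), which is positive and finite by Eq.~(\ref{qscale}), we obtain
\begin{equation}
\label{main}
\lim_{n\to\infty}2^{-n}N(x+n\ln2)=\Psi(x)\,,\qquad \Psi(x+\ln2)=2\,\Psi(x)\,,
\end{equation}
where the limit holds at every continuity point of \(\Psi\). Equivalently, the rescaled densities of states
\(\nu_n\), which give weight \(2^{-n}\) to each of the points \(s_j-n\ln2\), converge weakly on bounded sets to the measure
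\(\nu=d\Psi\). We call \(\nu\) the \emph{profile} of the spectrum.

Conversely, let \(\Psi\) be any positive, nondecreasing, right-continuous function with
\(\Psi(x+\ln2)=2\Psi(x)\). Its inverse \(q(t)=\inf\{x:\Psi(x)\geq t\}\) obeys Eq.~(\ref{qscale}), so \(q(t)-\ln t\) is
bounded. Consider the spectrum and the isometry
\begin{equation}
s_j=\int_{j-1}^{j}q(t)\,dt\,,\qquad |b\rangle\otimes|j\rangle\longmapsto|2j-b\rangle\,.
\end{equation}
The finitely many states with \(s_j<0\) can be discarded, since the map never lowers \(j\). As
\(q(j-1)\leq s_j\leq q(j)\), both Eq.~(\ref{bound}) and Eq.~(\ref{qconv}) hold. Moreover,
\begin{equation}
\frac{s_{2j-1}+s_{2j}}2=\int_{j-1}^jq(2t)\,dt=s_j+\ln2\,,
\end{equation}
so \(\sigma_j=\ln2\) for every \(j\). Thus, \emph{every saturating spectrum obeys Eq.~(\ref{main}), and every function
\(\Psi\) of this kind occurs.} In particular, \(\ln N(s)=s+O(1)\), although only an upper bound on \(N\) was assumed.

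Equation~(\ref{main}) has three consequences for the levels. The first concerns the gaps. Let
\(w=\limsup_j(s_{j+1}-s_j)\). Choose a sequence of gaps whose lengths tend to \(w\) and whose lower ends converge modulo
\(\ln2\) to some \(x_0\). By Eq.~(\ref{main}), \(\Psi\) is constant on \((x_0,x_0+w)\). Since \(\Psi\) doubles over any
interval of length \(\ln2\), we find
\begin{equation}
\label{gap}
\limsup_{j\to\infty}\,(s_{j+1}-s_j)\leq\ln2\,.
\end{equation}
Equality is possible only if the profile is concentrated on a single progression \(x_0+\mathbb{Z}\ln2\).

The second concerns evenly spaced levels. Suppose that the distance from \(s_j\) to a lattice
\(y+\epsilon\,\mathbb{Z}\) tends to zero, and take \(x\) in the support of \(\nu\). There are levels at
\(x+n\ln2+o(1)\) for all large \(n\), so \(x+n\ln2-y\to0\) modulo \(\epsilon\). Comparing \(n\) with \(n+1\) gives
\begin{equation}
\label{lattice}
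\epsilon=\frac{\ln2}{m}\,,\qquad m\in\{1,2,3,\ldots\}\,.
\end{equation}
For the Bekenstein--Hawking entropy and Eq.~(\ref{area1}), this means \(\gamma=(4\ln2)/m\). The values \(4\ln3\) and
\(8\pi\) are not saturating for any degeneracies that obey Eq.~(\ref{bound}).

The third concerns highly degenerate levels. Suppose that all sufficiently high levels satisfy
\begin{equation}
\label{deg}
g(s)\geq f\,N(s)\,,\qquad f>1-\frac1{\sqrt2}\simeq0.293\,,
\end{equation}
with \(f\) fixed. The degeneracies \(k^n\) satisfy this with \(f=1/2\) for every \(k\geq2\). Fix a period
\(I=(u,u+\ln2]\), where \(u\) is a continuity point of \(\Psi\). Across the window \(I+n\ln2\), the count \(N\) grows by a
factor that tends to \(2\). Each level multiplies \(N\) by at least \(1/(1-f)>\sqrt2\). For large \(n\), the window
therefore contains exactly one level, and \(\nu_n\) has a single atom in \(I\). Its weight and position converge,
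because \(\nu_n\to\nu\) and \(\nu\) has no weight at the ends of \(I\). The area \(A_n\) and the degeneracy \(g_n\) of this
level then obey
\begin{equation}
\label{onebit}
S(A_n)=x_0+n\ln2+o(1)\,,\qquad g_n=\left[\Psi(u)+o(1)\right]2^n\,.
\end{equation}
Thus, \emph{under Eq.~(\ref{deg}), saturation on average implies the one-bit spacing and the Bekenstein--Mukhanov
degeneracy asymptotically, for any entropy function.} We shall see below that the constant in Eq.~(\ref{deg})
cannot be lowered.

\section{Sharp saturation}

We now require the cost to be \(\ln2\) in every transition, so that \(P_{jk}>0\) only if \(s_k=s_j+\ln2\). Summing
Eq.~(\ref{stoch}) over the states of one level gives
\begin{equation}
\label{double}
g(s+\ln2)\geq2\,g(s)\,.
\end{equation}
Hence \(h(s)=g(s)-2g(s-\ln2)\) is a nonnegative integer. Since \(g\) vanishes for \(s<0\), iteration yields
\begin{equation}
g(s)=\sum_{n\geq0}2^n\,h(s-n\ln2)\,.
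\end{equation}
Let a \emph{ladder} with base \(y\) consist of \(2^n\) states at \(y+n\ln2\) for each \(n\geq0\). We have shown that the
spectrum is a union of ladders, with \(h(y)\) of them based at \(y\). This is the counting form of the Wold
decomposition for a pair of isometries with orthogonal ranges~\cite{popescu}.

Conversely, the states of a ladder can be labeled by binary words of length \(n\). Appending the bit to the word is an
isometry that erases it at a cost of exactly \(\ln2\). For \(s\geq y\), a ladder contributes between \(e^{s-y}/2\) and
\(2e^{s-y}\) to \(N(s)\). For a family of bases \(y_\alpha\), Eq.~(\ref{bound}) is therefore equivalent to
\begin{equation}
\label{bases}
\sum_\alpha e^{-y_\alpha}<\infty\,.
\end{equation}
Thus, \emph{erasure at the cost \(\ln2\) without fluctuations is possible if and only if the spectrum is a union of
ladders obeying Eq.~(\ref{bases}).} All but an arbitrarily small fraction of the states then lie on finitely many
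ladders. If each erasure also leads to the next level, all bases lie on one progression, and Eq.~(\ref{landv}) holds
exactly.

Unions of ladders show that the results of Sec.~3 are optimal. One ladder attains Eq.~(\ref{gap}), and \(m\) evenly
interlaced ladders realize each value in Eq.~(\ref{lattice}). Next, place \(\lfloor2^{l/2}\rfloor\) states at
\(s=(l/2)\ln2\) for each \(l\geq0\). This spectrum obeys Eqs.~(\ref{bound}) and (\ref{double}), and it has
\(g/N\to1-1/\sqrt2\). Its spacing is half a bit, so Eq.~(\ref{onebit}) fails for any smaller constant in
Eq.~(\ref{deg}).

It remains to find how much fluctuation is needed before a smooth spectrum becomes possible. Consider a
saturating erasure for which, at all large \(j\),
\begin{equation}
\label{prec}
|s_k-s_j-\ln2|\leq\delta\,e^{-s_j}\qquad\text{whenever }P_{jk}>0\,.
\end{equation}
Fix \(\xi>0\), put \(R(s)=2\delta e^{\xi-s}\), and take \(s\) so large that \(R(s)\leq\xi\). Starting from entropy \(s\), the
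entropy after \(i\) erasures is within \(R(s)\) of \(s+i\ln2\). Indeed, as long as the accumulated deviation is at most
\(\xi\), the deviation in the step that follows the first \(l\) erasures is at most \(2^{-l}\delta e^{\xi-s}\). These
bounds sum to \(R(s)\leq\xi\), which closes the induction.

With \(I\) as before, consider the \(2^n\nu_n(I)\) states that have \(s_j-n\ln2\in I\). Let \(E_n\) be the union of the closed
intervals of radius \(R(s_j)\) centered at these points. The columns of \(P^i\) sum to at most \(2^{-i}\), so \(i\) erasures
take these states to at least \(2^{n+i}\nu_n(I)\) different states. All of them have \(s_k-(n+i)\ln2\in E_n\), and
therefore \(\nu_{n+i}(E_n)\geq\nu_n(I)\). Since \(E_n\) is compact, the limit \(i\to\infty\) gives
\begin{equation}
\nu(E_n)\geq\nu_n(I)\,.
\end{equation}
As \(n\to\infty\), we have \(\nu_n(I)\to\nu(I)\). We also have \(\nu(E_n\setminus I)\to0\), because the radii shrink and the ends
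of \(I\) carry no weight. It follows that \(\nu(I\setminus E_n)\to0\). On the other hand, the length of \(E_n\) satisfies
\begin{equation}
|E_n|\leq4\delta e^\xi\int_Ie^{-x}\,d\nu_n\longrightarrow4\delta e^\xi z\,,\qquad z=\int_Ie^{-x}\,d\nu\,.
\end{equation}

Choose a subsequence on which \(\nu(I\setminus E_n)\) is summable, and keep the points of \(I\) that belong to all but
finitely many of these \(E_n\). This set carries the whole profile in \(I\) by the Borel--Cantelli lemma, and its length is
at most \(4\delta e^\xi z\) by Fatou's lemma. Intersecting such sets for a sequence \(\xi\to0\), we obtain a set
\(E\subset I\) with
\begin{equation}
\label{fill}
\nu(I\setminus E)=0\,,\qquad |E|\leq4\delta z\leq4C\delta\ln2\,.
\end{equation}
The last step uses \(z=\int_Ie^{-x}\Psi(x)\,dx\), which follows by partial integration, and \(\Psi(x)\leq Ce^x\).

The constant \(4\) is optimal. Write \(j=2^n+r\) with \(0\leq r<2^n\), fix \(0<\theta\leq1\), and take
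\begin{equation}
\label{family}
e^{s_j}=2^n+\theta\left(r+\tfrac12\right),\qquad |b\rangle\otimes|j\rangle\longmapsto|2j+b\rangle\,.
\end{equation}
Then \(e^{s_{2j+b}}=2e^{s_j}+\theta(b-\frac12)\), so the cost takes the two values
\begin{equation}
\Delta S=\ln2+\ln\left(1\pm\frac\theta4\,e^{-s_j}\right).
\end{equation}
Their mean is below \(\ln2\), and Eq.~(\ref{prec}) holds for every \(\delta>\theta/4\). Within one period, the profile is
\(d\nu=e^x dx/\theta\) on \([0,\ln(1+\theta)]\) and vanishes elsewhere. Any set carrying it has length at least
\(\ln(1+\theta)=\theta z\), which matches Eq.~(\ref{fill}) as \(\delta\to\theta/4\).

The limit \(\theta\to0\) of Eq.~(\ref{family}) is the Bekenstein--Mukhanov ladder. For \(\theta=1\), one finds
\(s_j=\ln(j+\frac12)\), a nondegenerate spectrum with \(C=1\) and the smooth profile \(\Psi=e^x\). Shifting all \(s_j\) by
\(-\ln C\), and discarding any negative values, gives the same example for general \(C\). Thus, the threshold is
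\begin{equation}
\label{threshold}
\delta_c=\frac1{4C}\,.
\end{equation}
\emph{For \(\delta<\delta_c\), the profile is confined to a fraction at most \(\delta/\delta_c\) of the entropy axis. For every
\(\delta>\delta_c\), a smooth profile with exponentially small gaps is possible.}

\section{Area spectrum}

The one-bit spectrum selected in Eq.~(\ref{onebit}) is
\begin{equation}
\label{exact}
A_n=S^{-1}(n\ln2)\,,
\end{equation}
where we have dropped the vanishing correction and the constant \(x_0\), which only shifts \(n\). With degeneracy
\(2^n\), it saturates Landauer's bound without fluctuations.

Equation~(\ref{exact}) differs from the spectra of Refs.~\cite{ant,ss}. There, Eq.~(\ref{landv}) is solved with the
same \(\gamma\) at the levels \(n\) and \(n+1\), and the resulting \(\gamma(n)\) is inserted in Eq.~(\ref{area1}). The areas
\(\tilde A_n\) obtained in this way solve
\begin{equation}
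\label{frozen}
S\!\left[\left(1+\frac1n\right)\tilde A_n\right]-S(\tilde A_n)=\ln2\,.
\end{equation}
The upper area in this equation is not \(\tilde A_{n+1}\) unless \(\gamma(n+1)=\gamma(n)\). In general, the levels
\(\tilde A_n\) are therefore not one bit apart.

We can also decide the macroscopic behavior for every entropy. Let \(\Delta A/A\) be the relative spacing of
consecutive levels. If \(A_{\max}\) is finite, the levels increase to \(A_{\max}\), and \(\Delta A/A\to0\). If it is infinite,
consider the condition
\begin{equation}
\label{crit}
\lim_{A\to\infty}\left[S(cA)-S(A)\right]=\infty\qquad\text{for every }c>1\,.
\end{equation}
When this holds, Eq.~(\ref{gap}) rules out arbitrarily high consecutive levels with area ratio above any fixed
\(c>1\). Conversely, suppose that \(A_{n+1}/A_n\to1\) for Eq.~(\ref{exact}). The number of its levels in \([A,cA]\) then
diverges. Consecutive levels differ in entropy by \(\ln2\), so Eq.~(\ref{crit}) follows. Thus, \emph{for unbounded area, the
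relative spacing vanishes for all saturating spectra if and only if Eq.~(\ref{crit}) holds.}

\section{Barrow entropy}

For a fractal horizon, Barrow~\cite{barrow} proposed
\begin{equation}
S_B=\left(\frac A{4\ell_P^2}\right)^{p},\qquad p=1+\frac\Delta2\,,
\end{equation}
and we allow the extended range \(-1<\Delta\leq1\). Equation~(\ref{exact}) gives
\begin{equation}
A_n=4\ell_P^2\,(n\ln2)^{1/p}\,,\qquad \frac{\Delta A_n}{A_n}=\left(1+\frac1n\right)^{1/p}-1\,.
\end{equation}
Since Eq.~(\ref{crit}) holds, the relative spacing vanishes for this and for every other saturating spectrum.

By contrast, the solution of Eq.~(\ref{frozen}) has
\begin{equation}
S_B(\tilde A_n)=\frac{\ln2}{(1+1/n)^p-1}=\frac{\ln2}{p}\left(n-\frac{p-1}2\right)+O(1/n)\,.
\end{equation}
Its levels approach a lattice of spacing \((\ln2)/p\). By Eq.~(\ref{lattice}), saturation requires \(p\) to be an integer,
which in the present range means \(\Delta=0\). Therefore, for \(\Delta\neq0\), no degeneracies make the Barrow spectrum of
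Ref.~\cite{ant} saturating.

\section{Modified R\'enyi entropy}

The modified R\'enyi entropy~\cite{ci,ant} is
\begin{equation}
S_R=\frac1\lambda\ln\left(1+\frac{\lambda A}{4\ell_P^2}\right).
\end{equation}
For either sign of \(\lambda\), Eq.~(\ref{exact}) gives
\begin{equation}
\label{renyi}
A_n=\frac{4\ell_P^2}{\lambda}\left(2^{\lambda n}-1\right),\qquad
\frac{\Delta A_n}{A_n}=\frac{2^\lambda-1}{1-2^{-\lambda n}}\,.
\end{equation}
Every level is positive and finite.

Consider first \(\lambda>0\). The relative spacing tends to \(2^\lambda-1\), whereas Eq.~(\ref{frozen}) fixes the relative step
at \(1/n\). The left side of that equation increases with \(\tilde A_n\) toward \(\lambda^{-1}\ln(1+1/n)\). It can reach
\(\ln2\) only for
\begin{equation}
\label{pole}
n<n_c=\frac1{2^\lambda-1}\,,
\end{equation}
and \(n_c\) is the pole found in Ref.~\cite{ant}. The pole is therefore caused by holding \(\gamma\) fixed across the
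transition. The entropy itself is compatible with one-bit steps at all levels.

At large area, \(S_R=\lambda^{-1}\ln A+\text{const}+o(1)\). Equation~(\ref{gap}) then gives, for every saturating spectrum,
\begin{equation}
\label{renyibound}
\limsup_{A\to\infty}\frac{\Delta A}{A}\leq2^\lambda-1\,,
\end{equation}
with equality for Eq.~(\ref{renyi}). Under Eq.~(\ref{deg}), the relative spacing necessarily tends to this value. Without
that condition it may vanish, as Eq.~(\ref{family}) with \(\theta=1\) shows.

For \(\lambda<0\), the function \(S_R\) diverges at \(A_{\max}=4\ell_P^2/|\lambda|\) and is not defined beyond it. Since
\(s_j\to\infty\), every spectrum obeying Eq.~(\ref{bound}) accumulates at \(A_{\max}\). The maximal area is thus a property
of the entropy alone. The one-bit levels approach it exponentially, \(A_{\max}-A_n=2^{-|\lambda|n}A_{\max}\). The slower
approach found in Ref.~\cite{ant} corresponds to
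\(S_R(\tilde A_n)=|\lambda|^{-1}\ln[1+n(1-2^\lambda)]\), whose steps tend to zero.

\section{Modified Kaniadakis entropy}

For \(\kappa>0\), the modified Kaniadakis entropy~\cite{aa} can be written as
\begin{equation}
S_\kappa^*=\frac1\kappa\,\operatorname{arcsinh}\frac{\kappa A}{4\ell_P^2}\,.
\end{equation}
With \(a=\kappa\ln2\), Eq.~(\ref{exact}) gives, with no expansion in \(\kappa\),
\begin{equation}
\label{kan}
A_n=\frac{4\ell_P^2}{\kappa}\sinh(na)\,,\qquad
\frac{\Delta A_n}{A_n}=\cosh a-1+\sinh a\,\coth(na)\,.
\end{equation}
The relative spacing decreases with \(n\) to \(2^\kappa-1\). This entropy is also logarithmic at large area, so
Eq.~(\ref{renyibound}) and the remarks following it hold with \(\lambda\) replaced by \(\kappa\).

Equation~(\ref{frozen}) can be solved exactly as well. It requires \(\sinh u=\kappa\gamma n/4\) and
\(\sinh v=\kappa\gamma(n+1)/4\), with \(v=u+a\). The identity
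\(\sinh^2u+\sinh^2v-2\sinh u\sinh v\cosh a=\sinh^2a\) then gives
\begin{equation}
\label{kanfrozen}
\tilde\gamma_\kappa(n)=\frac{4\sinh a}{\kappa\sqrt{1-4n(n+1)\sinh^2(a/2)}}\,.
\end{equation}
Its expansion, \(4\ln2\,[1+a^2(3n^2+3n+1)/6+O(a^4)]\), is the result of Ref.~\cite{ant}. The full expression diverges at
\(n=1/(2^\kappa-1)\), in agreement with Eq.~(\ref{pole}), and is not real beyond that level. At fixed \(\kappa\), the
construction of Ref.~\cite{ant} therefore has no large \(n\) limit.

A running parameter with \(\kappa_n\sqrt n\ll1\) was suggested in Ref.~\cite{ant} to make the relative spacing vanish. The
exact condition is weaker. Let \(\kappa_n\) be positive and nonincreasing, put \(a_n=\kappa_n\ln2\), and suppose that the
levels \(A_n=4\ell_P^2\sinh(na_n)/\kappa_n\) increase with \(n\). For \(y>0\), the ratio \(\sinh(\kappa y)/\kappa\) increases with
\(\kappa\), and \(\coth y\leq1+1/y\). Hence
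\begin{equation}
1\leq\frac{A_{n+1}}{A_n}\leq\frac{\sinh[(n+1)a_n]}{\sinh(na_n)}\leq e^{a_n}+\frac{\sinh a_n}{n\,a_n}\,,
\end{equation}
and the right side tends to \(1\) if \(\kappa_n\to0\). If instead \(\kappa_n\to\kappa_\infty>0\), then
\(n^{-1}\ln A_n\to\kappa_\infty\ln2\), which is incompatible with \(A_{n+1}/A_n\to1\). Thus, the relative spacing vanishes if and
only if \(\kappa_n\to0\), at any rate.

\section{Conclusions}

We have derived the restrictions that Landauer's principle places on the area spectrum, starting from an entropy
bound and a quantum description of erasure. For any entropy function, saturation on average makes \(\ln2\) an
asymptotic period of the spectrum and an asymptotic upper bound on its entropy gaps. The one-bit spacing, which was a
postulate in earlier work, follows when the levels obey Eq.~(\ref{deg}). Without a condition on the degeneracies,
any periodic profile is possible. Erasure without fluctuations leaves only unions of ladders, while a smooth profile
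becomes possible at the threshold \(e^{-S}/4C\).

For Barrow entropy, the relative spacing vanishes for all saturating spectra, but the spectrum proposed earlier is
not among them. For the modified R\'enyi entropy, the pole at positive \(\lambda\) comes from the prescription for
\(\gamma\), and the maximal area at negative \(\lambda\) comes from the entropy. For the modified Kaniadakis entropy, the
one-bit spectrum exists at every level, with limiting relative spacing \(2^\kappa-1\).

These conclusions do not depend on a model of the horizon, since only the area operator enters. They do not
determine the function \(S(A)\), nor do they show that gravitational dynamics realizes a saturating erasure. Both
questions require a microscopic theory.

\end{document}
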